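# Systematic rank-modulation codes are almost as large as optimal codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Schwartz, Jiang and Bruck proved that systematic permutation codes in Kendall's τ-metric have the same capacity as unrestricted codes. We prove that the best systematic code of length $n$ is within a factor $e^{o(n)}$ of the best unrestricted code with the same length and distance, uniformly in the distance. For distance $\Theta(n^{1+\varepsilon})$, $0<\varepsilon<1$, the factor is at most $\exp(n^{1-c(\varepsilon)})$, although the optimal size itself is known only up to a factor $e^{\Theta(n)}$. We also show that $d/2+O(d^{1/20})$ redundancy symbols give distance $d$ for every number of information symbols. The constant $1/2$ is optimal.

## 1. Introduction

We view $S_n$ as the set of orderings, or *words*, of the symbols $1,\dots,n$. The Kendall distance $\delta(x,y)$ is the number of pairs of symbols that $x$ and $y$ order differently. A *$d$-code* is a set of words at pairwise distance at least $d$.

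Let $x|_k$ be $x$ with all symbols greater than $k$ deleted. An *$[n,k,d]$ systematic code* is a $d$-code in $S_n$ containing exactly one word with $x|_k=\sigma$ for each $\sigma\in S_k$. Define:

- $A(n,d)$, the largest size of a $d$-code in $S_n$;
- $K(n,d)$, the largest $k\ge1$ for which an $[n,k,d]$ code exists;
- $r(k,d)$, the least $r$ for which a $[k+r,k,d]$ code exists.

The optimal redundancy of an unrestricted code and the extra cost of being systematic are, respectively,
$$\rho(n,d)=\ln\frac{n!}{A(n,d)},\qquad \Delta(n,d)=\ln\frac{A(n,d)}{K(n,d)!}\ge 0 .$$

### Previous results

**Capacity.** Barg and Mazumdar [2] determined $\lim \ln A(n,d)/\ln n!$. Zhou, Schwartz, Jiang and Bruck [8, 9] showed that systematic codes attain the same limit, that is, $\Delta=o(n\ln n)$. Their greedy bound, compared with the sphere-packing bound, in fact gives $\Delta=O(n)$.

Such a comparison cannot give more. For $d=\Theta(n^{1+\varepsilon})$ with $0\le\varepsilon<1$, the Gilbert–Varshamov and sphere-packing bounds on $A(n,d)$ themselves differ by a factor $e^{\Theta(n)}$.

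**Redundancy symbols.** The main existence theorem of [8] is that $r(k,d)\le d$ for all $k$ and $d$. That paper also constructs $[k+2,k,3]$ codes, which are optimal unless perfect systematic codes exist, and shows that $[k+3,k,4]$ codes exist.

For fixed $t$ and sufficiently large $k$, Buzaglo, Yaakobi, Etzion and Bruck [4, 5] proved $t\le r(k,2t+1)\le t+1$. The upper bound also appears in [9]. For $t=k^\varepsilon$ with $0<\varepsilon\le1$ and $k$ large, the construction in [4] uses $\lceil\mu t\rceil$ symbols, for any $\mu>1+\varepsilon$.

To my knowledge these are the best earlier results.

### New results

All implied constants are absolute unless stated otherwise.

**Theorem 1.** Let $n\ge3$ and $1\le d\le\binom n2$.

(a) We have
$$\Delta(n,d)=O\!\left(\min\{n,\rho(n,d)\}\,\frac{(\ln\ln n)^2}{\ln n}+\ln n\right).$$

(b) If $d\ge n$ and $\theta=\min\{d/n,\;n^2/d\}$, then
$$\Delta(n,d)=O\big(\theta^{-1/4}\,n\ln n\big).$$

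Thus, uniformly in $d$,
$$K(n,d)!=A(n,d)\,e^{-o(n)},\qquad \ln\frac{n!}{K(n,d)!}=(1+o(1))\,\rho(n,d)+O(\ln n).$$
In the three regimes of the capacity theorem, this gives the following.

- For $d=O(n)$ with $d\to\infty$, systematic codes attain the optimal redundancy, including its leading constant, even where that constant is unknown.
- For $d=\Theta(n^{1+\varepsilon})$, the loss is of order at most $n^{1-\min(\varepsilon,1-\varepsilon)/4}\ln n$.
- For $d=\Theta(n^2)$, where both capacities are zero, systematic codes attain the optimal exponential rate $\frac1n\ln A(n,d)$ up to $o(1)$.

**Theorem 2.**

(a) Let $r\ge2$. If the interval $[k+r,\;k+k/(4r)]$ contains a prime, then a $[k+r,k,2r]$ systematic code exists. In particular, for all large $k$, a $[k+t+1,k,2t+2]$ code exists whenever $2\le t+1\le k^{0.475}/10$.

(b) $\max_{k\ge2} r(k,d)=d/2+O(d^{1/20})$.

(c) $r(k,4)=2$ for every $k\ge2$.

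Part (a) gains one unit of distance over [4, 5, 9] and lets $t$ grow polynomially in $k$. Part (b) replaces the uniform bound $d$ of [8] by an asymptotically sharp one. Part (c) raises the distance of the $[k+2,k,3]$ codes to 4, and the resulting codes are unconditionally optimal.

Theorem 1 is nonconstructive. We do not decide whether $r(k,2t+1)$ equals $t$ or $t+1$ for fixed $t$.

**Method.** To prove Theorem 1 we convert an arbitrary optimal code into a systematic one. We cut the space into regions, place an independently relabelled copy of the code in each, and perturb the codewords at random. The result contains a systematic code of slightly smaller distance. We then restore the distance exactly, by moving a few symbols from the end of the word to evenly spaced positions.

## 2. Preliminaries

Relabelling the symbols is an isometry. A uniformly random relabelling of a set $C\subseteq S_n$ contains any given word with probability $|C|/n!$. Let $V_n(D)$ be the size of a closed ball of real radius $D$. We also allow real $d$ in $A(n,d)$.

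The *digit* $x_i\in\{0,\dots,i-1\}$ of a word $x$ is the number of symbols smaller than $i$ lying to the right of $i$. Every digit vector belongs to exactly one word. The digits of $x|_k$ are $x_1,\dots,x_k$, and $\delta(\mathrm{id},x)=\sum_i x_i$.

At least $|x_i-y_i|$ of the pairs ordered differently by $x$ and $y$ have larger symbol $i$. Hence, as in [8],
$$\delta(x,y)\ \ge\ \delta(x|_k,y|_k)+\sum_{i>k}|x_i-y_i|\ \ge\ \sum_i|x_i-y_i|. \tag{1}$$

Let $\mathrm{pos}_x(a)$ be the position of the symbol $a$ in $x$. The Diaconis–Graham inequality [6] gives
$$\delta(x,y)\le\sum_a|\mathrm{pos}_x(a)-\mathrm{pos}_y(a)|\le2\delta(x,y). \tag{2}$$

The geometric mean of $k+1,\dots,n$ is at least $(n!)^{1/n}\ge n/e$, so
$$n!/k!\ge(n/e)^{n-k}. \tag{3}$$

We need three volume estimates:
$$\frac{n!}{A(n,d)}\le V_n(d)\le\big(e(1+d/n)\big)^n, \tag{4}$$
$$V_n(D)\ge n!\,\big\lceil n^2/(2D)\big\rceil^{-n}\qquad(D>0), \tag{5}$$
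$$A(n,d)\le(2n^2/d)^n\qquad(d\le n^2/2). \tag{6}$$

Estimate (4) is the greedy bound together with $V_n(d)\le\binom{n+\lfloor d\rfloor}{n}$. For (5), put $q=\lceil n^2/(2D)\rceil$. The map $x_i\mapsto\lfloor x_i/q\rfloor$ is at most $q^n$-to-one, and its image lies in the ball of radius $D$ about the identity. Estimate (6) follows from (5) by packing balls of radius $d/3$.

## 3. Three lemmas

The first lemma is an averaging argument of Bassalygo–Elias type.

**Lemma 3 (shortening).** If $n=m+s$ and $0\le D<d/2$, then
$$A(m,d-2D)\ge A(n,d)\,\frac{m!\,V_s(D)}{n!}.$$

*Proof.* Consider the concatenations $xy$, where $x\in S_m$ and $y$ lies in a fixed ball of radius $D$ among the orderings of $m+1,\dots,n$. Some relabelling of an optimal $d$-code contains at least $A(n,d)\,m!\,V_s(D)/n!$ of them. For two such codewords,
$$d\le\delta(xy,x'y')=\delta(x,x')+\delta(y,y')\le\delta(x,x')+2D.$$
So their prefixes are distinct and form a $(d-2D)$-code. ∎

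Next we put the deleted symbols back at evenly spaced positions. Given $n$, $d$ and an integer $b\ge2$, set
$$s=\lceil n/b\rceil,\qquad m=n-s,\qquad D=\frac d{8b}. \tag{7}$$
Call $m+1,\dots,n$ *markers*. For $x\in S_m$ and an ordering $y$ of the markers, define $x*y\in S_n$ as follows. For $i\le\lfloor m/b\rfloor$, insert the $i$th marker of $y$ after the $(ib)$th symbol of $x$. Append the remaining markers in their order in $y$.

**Lemma 4 (restoring distance).** Suppose $d\ge2bn$. If $\delta(x,x')\ge d-2D$, then $\delta(x*y,x'*y')\ge d$ for all $y,y'$.

*Proof.* The symbol in position $j$ of $x$ has $\lfloor(j-1)/b\rfloor$ markers to its left in $x*y$. So a symbol in positions $j$ of $x$ and $j'$ of $x'$ changes its order relative to at least $|j-j'|/b-1$ markers. Sum over the symbols, apply (2), and add the pairs that contain no marker. This gives
$$\delta(x*y,x'*y')\ge\Big(1+\frac1b\Big)\delta(x,x')-m\ge\Big(1+\frac1b\Big)\Big(1-\frac1{4b}\Big)d-n\ge d+\frac d{2b}-n\ge d.\qquad∎$$

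For the third lemma, fix $k\le m$. A *fibre* is a set $\{x\in S_m:x|_k=\sigma\}$ with $\sigma\in S_k$. Suppose $S_m$ is partitioned into *regions*. For a region $R$, let $N[R]$ be the set of regions, including $R$, that contain a word at distance less than $d$ from a word of $R$.

**Lemma 5 (making a code systematic).** Let $C\subseteq S_m$ be a $d$-code, let $0\le D<d/2$, and let $W\ge2$ be an integer. Assume that

1. $|N[R]|\le W$ for every region $R$;
2. $|F\cap R|\le V_m(D)$ for every fibre $F$ and every region $R$;
3. $|C|\ge6m^2W^3k!$.

Then an $[m,k,d-2D]$ systematic code exists.

*Proof.* Make the following random choices, independently for all regions $R$.

- Select $R$ with probability $1/W$.
- Independently, take a uniformly random relabelling $C_R$ of $C$.
- For each $c\in C_R$, independently choose a uniform word in the ball of radius $D$ about $c$. Let $U_R$ be the set of chosen words that lie in $R$.

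Call $R$ *kept* if it is the only selected region of $N[R]$. This has probability at least $W^{-1}(1-1/W)^{W-1}\ge1/(eW)$. Let $U$ be the union of the sets $U_R$ over all kept regions.

Two words in the same $U_R$ are at distance at least $d-2D$. Words in different kept regions are at distance at least $d$. So $U$ is a $(d-2D)$-code. It suffices to show that, with positive probability, $U$ meets every fibre, since we can then retain one word from each.

Fix a fibre $F$ and a region $R$. Given $C_R$, the chosen words fall in $F\cap R$ independently, with probabilities whose sum is
$$\mu=\frac{\#\{x\in F\cap R:\ x\text{ is within distance }D\text{ of }C_R\}}{V_m(D)}.$$
Here we used that the balls are disjoint. Assumption 2 gives $\mu\le1$. So, given $C_R$, the set $U_R$ meets $F$ with probability at least $1-e^{-\mu}\ge\mu/2$. Also $\mathbb E\mu=|F\cap R|\,|C|/m!$.

Let $\mathcal E_R$ be the event that $R$ is kept and $U_R$ meets $F$. We have shown that
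$$\Pr(\mathcal E_R)\ge\frac{|F\cap R|\,|C|}{2eW\,m!}.$$

For each $R$, fewer than $W^2$ other regions $R'$ satisfy $N[R]\cap N[R']\ne\emptyset$. We can therefore colour the regions greedily with $W^2$ colours so that regions of the same colour have disjoint sets $N[R]$. Some colour class contains at least $|F|/W^2=m!/(k!\,W^2)$ words of $F$.

The events $\mathcal E_R$ in this class depend on disjoint sets of random choices, so they are independent. Their probabilities sum to at least
$$\frac{|C|}{2eW^3k!}\ge m^2.$$
Thus $U$ misses $F$ with probability at most $e^{-m^2}$. There are $k!<e^{m^2}$ fibres, and a union bound finishes the proof. ∎

## 4. Proof of Theorem 1

We may assume that $n$ exceeds a large absolute constant. Write $A=A(n,d)$, $\rho=\rho(n,d)$, and
$$\lambda=\ln n,\qquad L=d/n,\qquad E=n^2/d,\qquad\theta=\min\{L,E\}.$$
Note that $LE=n$.

### 4.1 The middle range

**Claim 1.** If $\theta\ge\lambda^5$, then $\Delta=O(n\lambda\theta^{-1/4})$.

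*Proof.* Take $b=\lfloor e^{-12}\theta^{1/4}\rfloor$ and define $s,m,D$ by (7). Then
$$b\ge\lambda,\qquad s\le2n/b,\qquad m\ge n/2,\qquad d\ge2bn.$$
Put $\ell=\ln L$ and $u=\ln E$, so that $\ell+u=\lambda$.

Let $C$ be an optimal $d$-code in $S_m$. By Lemma 3 with radius $0$, and by (4) together with $V_m(d)\le V_n(d)$,
$$|C|\ge A\,n^{-s},\qquad |C|\ge m!\,e^{-n(\ell+2)}. \tag{8}$$

*The regions.* Let $B=\lceil\sqrt d\,\rceil$. Cut the $m$ positions into $q=\lceil m/B\rceil\le2\sqrt E$ consecutive blocks of length at most $B$. Two words lie in the same region if every symbol occupies the same block in both. We verify the assumptions of Lemma 5.

*Assumption 1.* Suppose $\delta(x,x')<d$, and put $w=\lceil\sqrt{d/q}\,\rceil\le2\sqrt{d/q}$. By (2), at most $2d/w$ symbols move by more than $w$ positions. Any other symbol that changes block occupies, in $x$, one of the $w$ positions on either side of a block boundary. There are at most $2wq$ such symbols. So at most $J=\lfloor6\sqrt{qd}\rfloor$ symbols change block.

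Each region of $N[R]$ is therefore described by a list of $J$ pairs (symbol, new block), with repetitions and unchanged symbols allowed. Hence we may take $W=n^{2J}$.

Put $Z=6m^2W^3$. Since $\sqrt{qd}\le\sqrt2\,nE^{-1/4}$,
$$\ln(nZ)=O(n\lambda E^{-1/4}). \tag{9}$$
As $E\ge\lambda^5$, it follows that $nZ\le e^n$.

*Assumption 3.* If $|C|<Z$, then $\Delta\le\ln A\le s\lambda+\ln Z$, and the claim holds. Otherwise let $k$ be the largest integer with $k!\le|C|/Z$. Then assumption 3 holds, $k<m$, and
$$k!\ge|C|/(nZ). \tag{10}$$

*Assumption 2.* Put $r=m-k$. A word in a given fibre is determined by the positions of the symbols $k+1,\dots,m$. In a given region, each of these symbols has at most $B$ possible positions. So $|F\cap R|\le B^r$.

By (3), (8) and (10),
$$r(\lambda-2)\le\ln(m!/k!)\le n(\ell+3).$$
Also $\ln B\le\lambda-u/2+1$, $u\ge6$, and $\ell u/\lambda\ge\frac12\ln\theta$. Therefore
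$$r\ln B\le n(\ell+3)\Big(1-\frac{u/2-3}{\lambda-2}\Big)\le n\Big(\ell+6-\frac{\ell u}{2\lambda}\Big)\le n\Big(\ell+6-\frac{\ln\theta}4\Big).$$

On the other hand, $2D\le m^2$, so (5) gives
$$V_m(D)\ge\Big(\frac D{em}\Big)^m\ge\Big(\frac L{8eb}\Big)^m.$$
Since $s\ell\le2n$ and $\ln(8e)<4$,
$$\ln V_m(D)\ge n(\ell-\ln b-6)\ge n\Big(\ell+6-\frac{\ln\theta}4\Big).$$
Thus $B^r\le V_m(D)$, as required.

*Conclusion.* Lemma 5 gives an $[m,k,d-2D]$ code. Fix an ordering $y$ of the markers and apply $x\mapsto x*y$. By Lemma 4 the image is an $[n,k,d]$ code. By (8)–(10),
$$\Delta\le s\lambda+\ln(nZ)=O(n\lambda\theta^{-1/4}).\qquad∎$$

### 4.2 Large distances

**Claim 2.** If $E<\lambda^8$, then $\Delta=O(n(\ln\lambda)^2/\lambda)$.

*Proof.* Here the markers carry the information. Take $b=\lfloor\lambda/(20\ln\lambda)\rfloor$ and define $s,m,D$ by (7). Again $d\ge2bn$. By Lemma 3 and (5), there is a $(d-2D)$-code $C\subseteq S_m$ with
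$$|C|\ge A\,\frac{V_s(D)}{\binom ns\,s!}\ge\frac{A}{(eb)^s\lceil4bE\rceil^s}\ge A\,\lambda^{-O(s)}.$$

Let $k$ be the largest integer with $k!\le\min\{|C|,A\}$. By (6), $\ln A\le9n\ln\lambda$, whereas $\ln s!\ge s\lambda/2\ge10n\ln\lambda$. Hence $k<s$.

Designate $k$ markers as information symbols. To each ordering $\sigma$ of them, assign a different word $x_\sigma\in C$ and an ordering $y_\sigma$ of all the markers that extends $\sigma$. By Lemma 4, the words $x_\sigma*y_\sigma$ form a $d$-code. After relabelling, this is an $[n,k,d]$ systematic code.

Since $k!\ge\min\{|C|,A\}/n$, we obtain $\Delta\le O(s\ln\lambda)+\lambda$, which proves the claim. ∎

### 4.3 Small distances

**Claim 3.** If $L<\lambda^8$, then $\Delta=O(\rho\ln\lambda/\lambda+\lambda)$.

*Proof.* We apply the partition construction of [4] to random copies of an optimal code.

By (4), $\rho=O(n\ln\lambda)$. Put
$$r=\Big\lceil\frac{\rho+3\lambda}{\lambda-10\ln\lambda}\Big\rceil,\qquad k=n-r\ge n/2.$$

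By Lemma 3 with radius $0$, $S_k$ contains a $d$-code of density at least $e^{-\rho}$. Take $N=\lceil n^2e^\rho\rceil$ independent random relabellings of it. They all miss a given word with probability at most $e^{-n^2}<1/k!$. So $S_k$ can be partitioned into at most $N$ classes, each a $d$-code.

We next check that $d/r\le8\lambda^9$. This is clear for $d\le2$. For $d\ge3$, let $t=\lfloor(d-1)/2\rfloor\ge d/4$. Sphere packing, and counting only words with digits $0$ and $1$, give
$$e^\rho\ge V_n(t)\ge2^{\min(t,n-1)}.$$
Hence $\rho\ge\min(d,n)/8$, and $d/r\le d\lambda/\rho\le8\lambda^9$.

An $\ell_1$-ball of radius $d$ in $\mathbb Z^r$ has at most $2^r\binom{r+d}r\le(2e(1+d/r))^r$ points. A greedy choice therefore gives a subset of $\{0,\dots,k\}^r$ with pairwise $\ell_1$-distances at least $d$ and size at least
$$\Big(\frac n{4e(1+d/r)}\Big)^r\ge e^{r(\lambda-10\ln\lambda)}\ge n^3e^\rho\ge N.$$

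Assign a different vector of this subset to each class, and use it as the last $r$ digits for every word of that class. By (1), the result is an $[n,k,d]$ code. Finally,
$$\Delta\le\ln(n!/k!)-\rho\le r\lambda-\rho=O(\rho\ln\lambda/\lambda+\lambda).\qquad∎$$

### 4.4 Combining the ranges

If $L<\lambda^8$, then $\rho=O(\min\{n,\rho\}\ln\lambda)$, and Claim 3 gives (a).

If $L\ge\lambda^8$, then (6) gives $\rho\ge n\ln(L/(2e))\ge n$. Part (a) now follows from Claim 2 when $E<\lambda^8$, and from Claim 1 when $E\ge\lambda^8$.

Part (b) is Claim 1 when $\theta\ge\lambda^5$. Otherwise $n\lambda\theta^{-1/4}\ge n\lambda^{-1/4}$, and (b) follows from (a). ∎

## 5. Proof of Theorem 2

We use the theorem of Baker, Harman and Pintz [1]: for all large $X$, the interval $[X-X^{0.525},X]$ contains a prime.

We also use the power-sum checks of Roth and Siegel [7], which [8] applies over extension fields. We work over a prime field and allow several values for the digit sum.

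**Lemma 6.** Let $M=2t+2$, let $p\ge\max\{n,M\}$ be prime, and let $\alpha_2,\dots,\alpha_n$ be distinct nonzero elements of $\mathbb F_p$. Put
$$T=\{aM:0\le a<\lfloor p/M\rfloor\}\subseteq\mathbb F_p.$$
The words $x\in S_n$ whose digits satisfy, in $\mathbb F_p$,
$$\sum_{i=2}^n x_i\in T,\qquad\sum_{i=2}^n x_i\alpha_i^j=0\quad(1\le j\le t) \tag{11}$$
form an $M$-code.

*Proof.* Let $z$ be the difference of two such digit vectors, and suppose $\|z\|_1<M$. Distinct elements of $T$ are at cyclic distance at least $M$, so $\sum z_i=0$ as an integer.

The positive and negative parts of $z$ therefore define two disjoint multisets of the $\alpha_i$ with the same size, which is at most $t$. Their first $t$ power sums agree. Since $t<p$, Newton's identities show that the multisets are equal. Hence $z=0$. Now apply (1). ∎

It remains to solve (11) with redundancy digits in their permitted ranges. The values $0,\dots,k$ are permitted for every redundancy digit. So it suffices to avoid
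$$I=\{k+1,\dots,p-1\}\subseteq\mathbb F_p.$$

### Part (a)

Let $p$ be the given prime, and put $t=r-1$, $n=k+r$, $M=2r$ and $h=|T|$. The hypothesis gives $4r^2\le4r(p-k)\le k$. In particular $h\ge2r$.

Choose distinct nonzero elements $\beta_j=\alpha_{k+j}$, for $1\le j\le r$, uniformly at random. Define
$$w_j=\prod_{l\ne j}\frac{\beta_l}{\beta_l-\beta_j}.$$
By Lagrange interpolation at $0$, we have $\sum_jw_j=1$ and $\sum_jw_j\beta_j^i=0$ for $1\le i\le t$.

Fix $j$ and some $l\neq j$, and condition on all the $\beta$'s except $\beta_l$. Then $\beta_l$ is uniform on $p-r\ge k$ values, and $w_j$ is an injective function of $\beta_l$. So $w_j$ takes each value with probability at most $1/k$.

Let $N_j$ be the number of $a\in\{1,\dots,h-1\}$ with $aMw_j\in I-I$. Since $|I-I|<2(p-k)$,
$$\mathbb E\sum_{j=1}^r(1+N_j)<r+\frac{2rh(p-k)}k\le h.$$
Fix the $\beta_j$ so that $\sum_j(1+N_j)<h$. Choose $\alpha_2,\dots,\alpha_k$ to be distinct elements among the remaining nonzero ones.

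Now fix any information digits. For each $\tau\in T$, the equations (11) with digit sum $\tau$ form an invertible Vandermonde system in the $r$ redundancy digits. Its solution has the form $v+\tau w$, where $v$ does not depend on $\tau$.

For each $j$, at most $1+N_j$ values $\tau\in T$ satisfy $v_j+\tau w_j\in I$. To see this, subtract the least such value from each of the others. Since $\sum_j(1+N_j)<|T|$, some $\tau$ puts every coordinate outside $I$.

So every $\sigma\in S_k$ extends to a word satisfying (11). Choosing one extension for each $\sigma$ gives a $[k+r,k,2r]$ code, by Lemma 6.

Finally, if $r\le k^{0.475}/10$, then $k/(4r)\ge2.5\,k^{0.525}$. For large $k$, applying [1] with $X=k+k/(4r)$ supplies the required prime. ∎

### Part (b)

*Lower bound.* This is the sphere-packing argument, as in [5]. With $t=\lfloor(d-1)/2\rfloor$, a $[k+r,k,d]$ code satisfies
$$(k+r)^r\ge V_{k+r}(t)\ge\binom{k-1}t.$$
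Hence $r\ge t$ for large $k$.

*Upper bound.* Since $r(k,d)\le d$ by [8], we may assume that $d$ exceeds a large absolute constant.

**Case 1: $k<d^2/400$.** Put $r=\lceil d/2\rceil$ and $n=k+r$. Then $d\le2n$ and $n\le0.003\,d^2$, so $16e^3n<d^2$.

Extend the information digit vectors one at a time, keeping all $\ell_1$-distances at least $d$. A forbidden extension differs from an earlier codeword by a vector $z\in\mathbb Z^n$ with $\|z\|_1<d$. The first $k$ coordinates of $z$ identify that codeword, so $z$ determines the extension. By (3), the number of forbidden extensions is therefore at most
$$\binom{2n+d}d\le\Big(\frac{4en}d\Big)^d<\Big(\frac ne\Big)^{d/2}\le\frac{n!}{k!}.$$
There are $n!/k!$ extensions in all, so the process never gets stuck.

**Case 2: $k\ge d^2/400$.** By [1], there is a prime $p\ge k+d$ with $p-k=O(k^{0.525})$. Put
$$\gamma=|I|/p=O(k^{-0.475})=O(d^{-0.95}).$$
Let $t=\lceil d/2\rceil-1$, let $h$ be the least even integer greater than $6\gamma d$, and let $r=t+h$. Then $h=O(d^{1/20})$, $r\le d$ and $\gamma\le1/2$. Put $n=k+r\le p$, and choose any $\alpha_i$ as in Lemma 6.

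Fix the information digits. Choose the redundancy vector in $\mathbb F_p^r$ uniformly among the solutions of (11) with digit sum $0$. Any $t+1$ columns of this system are linearly independent. Hence any $h-1$ coordinates of the solution are independent and uniform.

By the Bonferroni inequalities, the probability that no coordinate lies in $I$ is at least
$$\sum_{j=0}^{h-1}(-1)^j\binom rj\gamma^j\ \ge\ (1-\gamma)^r-\binom rh\gamma^h\ \ge\ 4^{-h/6}-(e/6)^h\ >\ 0.$$
Here we used $1-\gamma\ge4^{-\gamma}$ and $\gamma r\le h/6$.

So every information word has a valid extension, and Lemma 6 gives
$$r(k,d)\le t+h=d/2+O(d^{1/20}).\qquad∎$$

### Part (c)

Let $n=k+2$. Assign the weights $1,3,\dots,2k+1$ bijectively to the digits $x_2,\dots,x_n$. Require the weighted digit sum to vanish modulo $4(k+1)$.

A difference vector of odd $\ell_1$-norm has odd weighted sum. A difference vector of norm 2 has a nonzero weighted sum of absolute value at most $4k+2$. By (1), the solutions therefore form a 4-code.

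The last two digits take $k+1$ and $k+2$ values respectively. Let $Q$ be the odd one of these two numbers, so that $3\le Q\le2k+1$. Give weight $1$ to the digit with $Q$ values, and weight $Q$ to the other.

Together these two digits contribute every integer from $0$ to $(k+1)(k+2)-1$. Since $k\ge2$, this covers every residue modulo $4(k+1)$. So every information word has an extension, and $r(k,4)\le2$.

For the lower bound we use the double-ball argument of [3]. The words within distance 1 of either of two adjacent words form a set of size $2(n-1)$ and diameter at most 3. Averaging over relabellings gives $A(n,4)\le n!/(2n-2)$. For $n\ge3$ this is less than $(n-1)!$. Hence one redundancy symbol does not suffice, and zero clearly does not. ∎
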